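\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,left=3cm,right=2cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\dA}{\,dA}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propos}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newenvironment{pf}{\par\noindent\textbf{Proof}:\ }{\qed\par\medskip}

\title{The Toeplitz Pencil Conjecture over Fields of Characteristic Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Toeplitz pencil conjecture was posed by Schmale and Sharma in 2003, in connection with feedback for linear systems over polynomial rings. It concerns the $n\times n$ pencil $(c_{i-j+2})$, where $c_0=x$ is the variable, $c_k=0$ for $k<0$, and $c_1,\ldots,c_{n+1}$ are nonzero complex numbers. It asserts that this pencil is singular only if $c_1,\ldots,c_{n+1}$ is a geometric progression. Kova\v{c}ec and Gouveia proved it for $n\le 8$. We prove it for all $n$, over every field of characteristic zero, assuming only that $c_1\neq0$. A Schur complement reduces the problem to an identity between three consecutive Faber polynomials, which we rule out by means of a weighted area inequality. We also show that the statement fails in every positive characteristic. Finally, we deduce that, for fixed complex $c_1\neq 0$ and $c_2$, each polynomial of degree at most $n-2$ is the determinant of exactly $\frac1n\binom{2n-2}{n-1}$ such pencils, counted with multiplicity.
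\end{abstract}

\section{Introduction}

A reachable linear system over a field can be made reachable from a single input by state feedback. Bumby, Sontag, Sussmann and Vasconcelos \cite{BSSV} examined this property, known as feedback cyclization, over commutative rings, and raised the question for the ring of complex polynomials in one variable. While studying a class of systems over that ring, Schmale and Sharma \cite{SS03,SS04} arrived at the Toeplitz pencils
\begin{equation}\label{eq.T}
T_n(x)=\begin{bmatrix}
c_2&c_1&x&0&\cdots&0\\
c_3&c_2&c_1&x&\ddots&\vdots\\
\vdots&\ddots&\ddots&\ddots&\ddots&0\\
c_{n-1}&\cdots&c_3&c_2&c_1&x\\
c_n&\cdots&c_4&c_3&c_2&c_1\\
c_{n+1}&c_n&\cdots&c_4&c_3&c_2
\end{bmatrix},\qquad n\geq 2.
\end{equation}
That is, $T_n(x)=(c_{i-j+2})_{i,j=1}^n$, with $c_0=x$ and $c_k=0$ for $k<0$. The pencil is \emph{singular} if $\det T_n(x)$ is the zero polynomial. This certainly happens if its first two columns, which do not involve $x$, are linearly dependent. Schmale and Sharma conjectured that there is no other way.

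\begin{conj}[Toeplitz pencil conjecture \cite{SS03,SS04}]\label{conj}
Let $c_1,\ldots,c_{n+1}$ be nonzero complex numbers. If $T_n(x)$ is singular, then its first two columns are linearly dependent. Equivalently, there is $\lambda\in\C$ such that $c_k=\lambda^{k-1}c_1$ for $k=1,\ldots,n+1$.
\end{conj}

Reversing the order of the columns gives the equivalent \emph{Hankel pencil conjecture}. In this form it was studied by Kova\v{c}ec and Gouveia \cite{KG09}. They showed that it follows from a conjecture on the roots of certain submaximal minors, and in this way proved it for $n\leq 8$. Later, Schmale \cite{Sch17} obtained an equivalent conjecture that involves only the principal minors of $T_n(0)$. To our knowledge, Conjecture \ref{conj} has so far been confirmed for only finitely many sizes.

Our main result, Theorem \ref{thm.main}, proves Conjecture \ref{conj} for every $n$, and with it the equivalent conjectures just mentioned. The theorem holds over any field of characteristic zero, and only $c_1$ is required to be nonzero. We neither use nor prove the root conjecture of \cite{KG09}.

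A second result concerns the hypothesis on the field. For fixed $n$, only finitely many characteristics must be excluded. However, for every prime $p$ there is a counterexample of size $p^2+1$ in characteristic $p$ (Theorem \ref{thm.charp}).

A third result solves the inverse eigenvalue problem for the complex pencils \eqref{eq.T}. Once $c_1\neq 0$ and $c_2$ are fixed, every polynomial of degree at most $n-2$ occurs as $\det T_n(x)$, and the number of solutions is a Catalan number (Corollary \ref{cor.catalan}).

The proof has an algebraic part and an analytic part. First, we embed $T_n(x)$ in a polynomial system matrix in the sense of Rosenbrock \cite{Ros70} and pass to its Schur complement. This is a $2\times2$ rational matrix, whose entries are essentially the derivatives of three consecutive Faber polynomials. Singularity then means that three polynomials $\alpha,\beta,\gamma$ satisfy $\beta^2=\alpha\gamma$. In that case
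\begin{equation}\label{eq.square}
|\gamma|^2-2u|\beta|^2+u^2|\alpha|^2=\bigl(|\gamma|-u|\alpha|\bigr)^2\geq 0
\end{equation}
for every real function $u$. Second, we find a weight $u$ for which the integral of the left hand side over the complex plane is at most zero. The method of comparing areas goes back to Gronwall and is standard in the theory of univalent functions \cite[Chapters 2 and 4]{Duren}. For a constant $u>0$, the expression \eqref{eq.square} is, up to normalization, the area density in the Weierstrass representation of maximal surfaces in Minkowski space \cite{Kob83}. The new ingredient is a nonconstant weight, together with the sharp inequality that it satisfies (Proposition \ref{prop.weighted}).

Section \ref{sec.background} collects notation and classical facts. The conjecture is proved in Section \ref{sec.main}. Positive characteristic is treated in Section \ref{sec.beyond}, and prescribed determinants in Section \ref{sec.corollary}. Section \ref{sec.conclusions} contains our conclusions. Appendix \ref{append} gives short proofs of the background lemmas.

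\section{Background material}\label{sec.background}

The letter $\K$ denotes a field. If $L$ is an invertible matrix over a field and $I,J$ are index sets of the same cardinality, with complements $I^c,J^c$, then Jacobi's identity \cite[Section 0.8.4]{HJ} states that
\begin{equation}\label{eq.jacobi}
\det L[I,J]=(-1)^{\sum_{i\in I}i+\sum_{j\in J}j}\,(\det L)\,\det\bigl(L^{-1}[J^c,I^c]\bigr).
\end{equation}
Here $L[I,J]$ is the submatrix with rows in $I$ and columns in $J$.

To a power series $g(t)=1+g_1t+g_2t^2+\cdots$ over $\K$ we attach polynomials $q_k\in\K[y]$ by
\begin{equation}\label{eq.q}
\frac1{g(t)-yt}=\sum_{k\geq0}q_k(y)\,t^k .
\end{equation}
They depend on $y$ and $g_1$ only through $v:=y-g_1$. We give weight $1$ to $v$ and weight $j$ to $g_j$.

\begin{lem}\label{lem.q}
The polynomials in \eqref{eq.q} have the following properties.
\begin{description}
\item[\rm i)] $q_k$ is given by a universal polynomial in $\Z[v,g_2,\ldots,g_k]$, which is weighted homogeneous of weight $k$ and monic of degree $k$ in $v$.
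\item[\rm ii)] If $\K$ has characteristic zero, $n\geq2$ and $q_n=(y-y_0)^n$ for some $y_0\in\K$, then $g_2=\cdots=g_n=0$.
\end{description}
\end{lem}

In the rest of this section $\K=\C$. All $O$-terms refer to the variable tending to infinity. If $h(y)$ is meromorphic at infinity, $[h]_+$ is its \emph{polynomial part}, that is, the polynomial such that $h=[h]_++O(y^{-1})$. The polynomials $[\Phi^k]_+$ in the next lemma are the \emph{Faber polynomials} of $\Phi$. The lemma is the classical generating function for their derivatives; see \cite[Chapter 4]{Duren} for the general theory.

\begin{lem}\label{lem.faber}
Let $g$ be holomorphic near $0$, with $g(0)=1$. For large $|y|$, the equation $g(\tau)=y\tau$ has a unique solution $\tau(y)$ near $0$. The function $\Phi=1/\tau$ is holomorphic for large $|y|$, it satisfies $\Phi=y+O(1)$, and
\[
q_k=[\Phi^k\Phi']_+=\frac1{k+1}\,\frac{d}{dy}[\Phi^{k+1}]_+,\qquad k\geq0 .
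\]
\end{lem}

Let $a\in\C[y]$ be monic of degree $m\geq1$. We write
\begin{equation}\label{eq.w}
w=a(y)^{1/m}=y+O(1),\qquad \Omega_r=\{y\in\C:\ |a(y)|<r^m\},
\end{equation}
where $w$ is the indicated branch of the root near infinity. This branch is injective for large $|y|$, so we may use it as a coordinate there. In particular, every polynomial in $y$ has a convergent Laurent expansion in $w$ for large $|w|$. For large $r$, the set $\Omega_r$ is the interior of the analytic Jordan curve $|w|=r$, and increasing $\arg w$ gives the positive orientation of this curve. The sets $\Omega_r$ increase to $\C$. Planar Lebesgue measure is denoted by $dA$.

\begin{lem}\label{lem.area}
With the notation in \eqref{eq.w}:
\begin{description}
\item[\rm i)] If $f\in\C[y]$ has Laurent expansion $\sum_k f_kw^k$, then, for large $r$,
\[
\int_{\Omega_r}|f'|^2\dA=\pi\sum_k k\,|f_k|^2r^{2k}.
\]
\item[\rm ii)] For every nonnegative Borel function $h$,
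\[
\int_{\Omega_r}h\,|a'|^2\dA=\int_{|z|<r^m}\ \sum_{a(y)=z}h(y)\dA(z).
\]
\end{description}
\end{lem}

Sums and products over the solutions of $a(y)=z$ are always taken with multiplicities.

\section{The Toeplitz pencil conjecture in characteristic zero}\label{sec.main}

Theorem \ref{thm.main} is obtained by combining Proposition \ref{prop.schur}, which computes $\det T_n(x)$, with Theorem \ref{thm.rigid}, which is a statement about a single complex polynomial. The latter rests on Lemma \ref{lem.fibre} and Proposition \ref{prop.weighted}.

Suppose that $c_1\neq0$. Dividing $T_n(x)$ by $c_1$ and taking $x/c_1$ as the new variable, we may assume that $c_1=1$. Then there is a unique polynomial $g(t)=1+g_1t+\cdots+g_nt^n$ such that
\begin{equation}\label{eq.g}
g(t)\,(1+c_2t+\cdots+c_{n+1}t^n)\equiv1\pmod{t^{n+1}}.
\end{equation}
The correspondence between $(c_2,\ldots,c_{n+1})$ and $(g_1,\ldots,g_n)$ is a bijection, given in both directions by polynomials with integer coefficients, and $g_1=-c_2$. Moreover,
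\begin{equation}\label{eq.geometric}
c_k=c_2^{\,k-1}\ \text{ for } k=2,\ldots,n+1
\quad\Longleftrightarrow\quad g_2=\cdots=g_n=0 .
\end{equation}

\begin{propos}\label{prop.schur}
Let $\K$ be any field, $n\geq2$, $c_1=1$ and $c_2,\ldots,c_{n+1}\in\K$. Define $g$ by \eqref{eq.g} and $q_k$ by \eqref{eq.q}. Then
\begin{equation}\label{eq.det}
\det T_n(x)=x^{n-2}\,D_n(-1/x),\qquad\text{where}\quad D_n:=q_{n-1}^2-q_{n-2}\,q_n .
\end{equation}
\end{propos}

\begin{pf}
Let $L(x)=(c_{i-j})_{i,j=1}^{n+2}$ be the lower triangular Toeplitz matrix with first column $(x,c_1,\ldots,c_{n+1})^T$. Then $\det L(x)=x^{n+2}$, and $T_n(x)=L(x)[I,J]$ for $I=\{3,\ldots,n+2\}$ and $J=\{1,\ldots,n\}$.

Put $\varphi(t)=c_1t+\cdots+c_{n+1}t^{n+1}$. The inverse of $L(x)$ over $\K(x)$ is lower triangular Toeplitz, and its first column consists of the coefficients $h_0,\ldots,h_{n+1}$ of the power series $1/(x+\varphi(t))$. Therefore
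\[
H(x):=L(x)^{-1}[J^c,I^c]=\begin{bmatrix}h_n&h_{n-1}\\ h_{n+1}&h_n\end{bmatrix}.
\]
In systems terminology, $-H(x)$ is the Schur complement of $L(x)$ in the system matrix obtained by bordering $L(x)$ with the first two columns of $I_{n+2}$, the last two rows of $I_{n+2}$ and a zero block. The sign in \eqref{eq.jacobi} is positive for our $I$ and $J$, so
\begin{equation}\label{eq.detH}
\det T_n(x)=x^{n+2}\,(h_n^2-h_{n-1}h_{n+1}).
\end{equation}
By \eqref{eq.g}, $\varphi\equiv t/g\pmod{t^{n+2}}$. Hence, modulo $t^{n+2}$,
\[
\frac1{x+\varphi(t)}\equiv\frac{g(t)}{xg(t)+t}=\frac1x-\frac1{x^2}\cdot\frac{t}{g(t)+t/x}.
\]
Comparing with \eqref{eq.q} gives $h_k=-x^{-2}q_{k-1}(-1/x)$ for $k=1,\ldots,n+1$. Substitution in \eqref{eq.detH} yields \eqref{eq.det}.
\end{pf}

\begin{rem}\label{rem.d}
The left hand side of \eqref{eq.det} is a polynomial in $x$, so $\deg D_n\leq n-2$. Applying this with indeterminates $g_j$ over $\Q$, and using Lemma \ref{lem.q}-i), we obtain a universal formula
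\begin{equation}\label{eq.d}
D_n=\sum_{j=0}^{n-2}d_j(g_2,\ldots,g_n)\,v^j,\qquad v=y-g_1,
\end{equation}
where $d_j\in\Z[g_2,\ldots,g_n]$ is weighted homogeneous of weight $2n-2-j$.
\end{rem}

We turn to the analytic part. Both of the next two inequalities are equalities, with no error term, when $a=y^m$ and $b=y^{m+1}$.

\begin{lem}\label{lem.fibre}
Let $a,b\in\C[y]$ be monic of degrees $m\geq1$ and $m+1$, respectively, and let $S(z)=\sum_{a(y)=z}|b(y)|^2$. Then, for every $s>0$,
\[
\frac1{2\pi}\int_0^{2\pi}S(se^{i\theta})\,d\theta\ \geq\ m\,s^{2+2/m}.
\]
\end{lem}

\begin{pf}
The product $N(z)=\prod_{a(y)=z}b(y)$ is a symmetric polynomial in the roots of $a(y)-z$, and so it is a polynomial in $z$. As $z\to\infty$, each of these $m$ roots satisfies $|y|\sim|z|^{1/m}$. Thus $|N(z)|\sim|z|^{m+1}$, which means that $|N(z)|=\prod_{j=1}^{m+1}|z-z_j|$ for some $z_j\in\C$. By Jensen's formula,
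\[
\frac1{2\pi}\int_0^{2\pi}\log|N(se^{i\theta})|\,d\theta=\sum_{j=1}^{m+1}\log\max\{s,|z_j|\}\geq(m+1)\log s .
\]
The inequality between arithmetic and geometric means gives $S\geq m|N|^{2/m}$. By the convexity of the exponential,
\[
\frac1{2\pi}\int_0^{2\pi}S(se^{i\theta})\,d\theta\geq
m\exp\left(\frac2m\cdot\frac1{2\pi}\int_0^{2\pi}\log|N(se^{i\theta})|\,d\theta\right)\geq m\,s^{2(m+1)/m},
\]
as required.
\end{pf}

\begin{propos}[Weighted area inequality]\label{prop.weighted}
Let $a\in\C[y]$ be monic of degree $m\geq1$, and let $w$ and $\Omega_r$ be as in \eqref{eq.w}. If $b\in\C[y]$ satisfies $b=w^{m+1}+O(w^{-2})$, then there is a constant $C$ such that, for all large $r$,
\[
\int_{\Omega_r}|a|^{2/m}\,|b'|^2\dA\ \geq\ \frac{\pi(m+1)^2}{m+2}\,r^{2m+4}-\frac{C}{r^2}.
\]
\end{propos}

\begin{pf}
Put $u=|a|^{2/m}$ and let $\Delta$ be the Laplacian. Away from the zeros of $a$, the function $u$ is smooth, and
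\[
\Delta u=\frac4{m^2}\,|a|^{2/m-2}|a'|^2,\qquad \Delta|b|^2=4|b'|^2 .
\]
Apply Green's second identity to $u$ and $|b|^2$ on $\Omega_r$, with discs of radius $\varepsilon$ about the zeros of $a$ removed. On the circle about a zero of multiplicity $\mu$, we have bounds for $u$ and $|\nabla u|$ by constant multiples of $\varepsilon^{2\mu/m}$ and $\varepsilon^{2\mu/m-1}$, respectively. So the contribution of this circle tends to $0$ with $\varepsilon$. The two area integrands are nonnegative, and monotone convergence gives
\begin{equation}\label{eq.green}
4\int_{\Omega_r}u\,|b'|^2\dA=\int_{\Omega_r}|b|^2\Delta u\dA+B(r),
\qquad
B(r):=\int_{\partial\Omega_r}\bigl(u\,\partial_\nu|b|^2-|b|^2\,\partial_\nu u\bigr)\,d\ell .
\end{equation}
Here $\partial_\nu$ is the outward normal derivative and $d\ell$ is arc length.

The integral $B(r)$ is invariant under conformal changes of coordinate near $\partial\Omega_r$, so we compute it in the coordinate $w$. There $u=|w|^2$ and $b=w^{m+1}+\sum_{k\geq2}b_kw^{-k}$. By Parseval's identity, the mean of $|b|^2$ over the circle $|w|=r$ is
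\[
M(r)=r^{2m+2}+\sum_{k\geq2}|b_k|^2r^{-2k}.
\]
Consequently,
\begin{equation}\label{eq.boundary}
B(r)=2\pi r\bigl(r^2M'(r)-2rM(r)\bigr)
=4\pi m\,r^{2m+4}-4\pi\sum_{k\geq2}(k+1)|b_k|^2r^{2-2k},
\end{equation}
and the last sum is $O(r^{-2})$.

For the other term in \eqref{eq.green}, Lemma \ref{lem.area}-ii) and Lemma \ref{lem.fibre} give
\begin{equation}\label{eq.interior}
\int_{\Omega_r}|b|^2\Delta u\dA
=\frac4{m^2}\int_{|z|<r^m}|z|^{2/m-2}S(z)\dA(z)
\geq\frac{8\pi}{m}\int_0^{r^m}s^{1+4/m}\,ds=\frac{4\pi}{m+2}\,r^{2m+4}.
\end{equation}
Insert \eqref{eq.boundary} and \eqref{eq.interior} in \eqref{eq.green}, and note that $m+\frac1{m+2}=\frac{(m+1)^2}{m+2}$.
\end{pf}

\begin{thm}\label{thm.rigid}
Let $a\in\C[y]$ be monic of degree $m\geq1$, let $w$ be as in \eqref{eq.w}, and let $b=[w^{m+1}]_+$. If $a'$ divides $(b')^2$, then $a=(y-y_0)^m$ for some $y_0\in\C$.
\end{thm}

\begin{pf}
By hypothesis,
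\[
\alpha=\frac{a'}m,\qquad\beta=\frac{b'}{m+1},\qquad\gamma=\frac{\beta^2}{\alpha}
\]
are monic polynomials, of degrees $m-1$, $m$ and $m+1$. We proceed in three steps.

\medskip
Step 1. Expansions at infinity. By the definition of $b$, there is $b_1\in\C$ such that $b=w^{m+1}+b_1w^{-1}+O(w^{-2})$. Since $a=w^m$, we have
\[
\alpha\,\frac{dy}{dw}=w^{m-1},\qquad
\beta\,\frac{dy}{dw}=w^m-\frac{b_1}{m+1}\,w^{-2}+O(w^{-3}).
\]
Squaring the second expression and dividing by the first, we get
\[
\gamma\,\frac{dy}{dw}=w^{m+1}-\frac{2b_1}{m+1}\,w^{-1}+O(w^{-2}).
\]
Let $f\in\C[y]$ be a primitive of $\gamma$. The left hand side equals $df/dw$, and the derivative of a Laurent series has no term in $w^{-1}$. Hence $b_1=0$. After adding a constant to $f$, we have
\begin{equation}\label{eq.expansions}
b=w^{m+1}+O(w^{-2}),\qquad f=\frac{w^{m+2}}{m+2}+O(w^{-1}).
\end{equation}

\medskip
Step 2. Three integrals. Put $u=|a|^{2/m}$ and $V(r)=\pi r^{2m+4}/(m+2)$, and let $r$ be large. We apply Lemma \ref{lem.area}-i) to $f$. By \eqref{eq.expansions}, all terms except the leading one are nonpositive, so
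\begin{equation}\label{eq.I1}
\int_{\Omega_r}|\gamma|^2\dA\leq V(r).
\end{equation}
By \eqref{eq.expansions} and Proposition \ref{prop.weighted}, there is a constant $C_1$ such that
\begin{equation}\label{eq.I2}
\int_{\Omega_r}u\,|\beta|^2\dA\geq V(r)-\frac{C_1}{r^2}.
\end{equation}
Finally, by Lemma \ref{lem.area}-ii),
\begin{equation}\label{eq.I3}
\int_{\Omega_r}u^2|\alpha|^2\dA=\frac1m\int_{|z|<r^m}|z|^{4/m}\dA(z)=V(r).
\end{equation}

\medskip
Step 3. Conclusion. Since $|\beta|^2=|\alpha||\gamma|$, identity \eqref{eq.square} holds. Together with \eqref{eq.I1}, \eqref{eq.I2} and \eqref{eq.I3}, it implies
\[
0\leq\int_{\Omega_r}\bigl(|\gamma|-u|\alpha|\bigr)^2\dA\leq\frac{2C_1}{r^2}.
\]
The integral is nondecreasing in $r$, so it is zero for all $r$. The integrand is continuous, and therefore $|\gamma|=u|\alpha|$ on $\C$. It follows that $|\beta|^2=u|\alpha|^2$, that is,
\[
|\beta/\alpha|^m=|a|
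\]
away from the zeros of $\alpha$. Thus the rational function $\beta/\alpha$ has no finite poles. It is then a monic polynomial of degree one, say $y-y_0$. So $|a|=|y-y_0|^m$, and the monic polynomial $a$ equals $(y-y_0)^m$.
\end{pf}

We can now prove Conjecture \ref{conj}.

\begin{thm}[Toeplitz pencil conjecture in characteristic zero]\label{thm.main}
Let $\K$ be a field of characteristic zero, let $n\geq2$, and let $c_1,\ldots,c_{n+1}\in\K$ with $c_1\neq0$. The following are equivalent:
\begin{description}
\item[\rm i)] The pencil $T_n(x)$ in \eqref{eq.T} is singular.
\item[\rm ii)] There is $\lambda\in\K$ such that $c_k=\lambda^{k-1}c_1$ for $k=2,\ldots,n+1$.
\item[\rm iii)] The first two columns of $T_n(x)$ are linearly dependent.
\end{description}
\end{thm}

\begin{pf}
If ii) holds, the first column is $\lambda$ times the second. So ii) implies iii), which in turn implies i).

Assume i). The field $\Q(c_1,\ldots,c_{n+1})$ is finitely generated over $\Q$ and hence embeds in $\C$. We may therefore take $\K=\C$ and, as explained above, $c_1=1$. Put $m=n-1$, and let $g$ be as in \eqref{eq.g}. By Proposition \ref{prop.schur},
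\begin{equation}\label{eq.turan}
q_m^2=q_{m-1}\,q_{m+1}.
\end{equation}
Let $\Phi$ be as in Lemma \ref{lem.faber}, and define $a=[\Phi^m]_+$. This polynomial is monic of degree $m$, and $a'=m\,q_{m-1}$. Since $a=\Phi^m+O(y^{-1})$, the function $w$ in \eqref{eq.w} satisfies
\[
w=\Phi\,\bigl(1+O(y^{-m-1})\bigr),\qquad\text{and so}\qquad w^{m+1}=\Phi^{m+1}+O(1).
\]
Hence $b=[w^{m+1}]_+$ differs from $[\Phi^{m+1}]_+$ by a constant, and Lemma \ref{lem.faber} gives $b'=(m+1)q_m$.

By \eqref{eq.turan}, $a'$ divides $(b')^2$. Theorem \ref{thm.rigid} yields $a=(y-y_0)^m$, so that $w=y-y_0$ and $b=(y-y_0)^{m+1}$. Thus $q_{m-1}=(y-y_0)^{m-1}$ and $q_m=(y-y_0)^m$. Using \eqref{eq.turan} once more, we get $q_n=(y-y_0)^n$. Lemma \ref{lem.q}-ii) now gives $g_2=\cdots=g_n=0$, and ii) follows from \eqref{eq.geometric}.
\end{pf}

\section{Beyond characteristic zero}\label{sec.beyond}

The statement of Theorem \ref{thm.main} is algebraic, while its proof uses positivity. One may therefore ask whether the restriction on the field is necessary. The next result shows that it is.

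\begin{thm}\label{thm.charp}
The following hold.
\begin{description}
\item[\rm i)] For each $n\geq2$ there is a finite set of primes such that the equivalences of Theorem \ref{thm.main}, for this $n$, hold over every field whose characteristic is not in the set.
\item[\rm ii)] Let $\K$ be a field of characteristic $p>0$ and let $n=p^2+1$. There are $c_1=1,c_2,\ldots,c_{n+1}\in\K$ such that $T_n(x)$ is singular and its first two columns are linearly independent. If $\K$ is infinite, all the $c_k$ can be taken to be nonzero.
\end{description}
\end{thm}

\begin{pf}
[\,i)\,] By Theorem \ref{thm.main}, Proposition \ref{prop.schur} and \eqref{eq.geometric}, the origin is the only common complex zero of the polynomials $d_0,\ldots,d_{n-2}$ in \eqref{eq.d}. By Hilbert's Nullstellensatz, the ideal that they generate in $\Q[g_2,\ldots,g_n]$ contains a power of each $g_j$. Clearing denominators, we find positive integers $\kappa$ and $e$ such that $\kappa g_2^e,\ldots,\kappa g_n^e$ lie in the ideal that they generate in $\Z[g_2,\ldots,g_n]$. Over a field in which $\kappa\neq0$, the identity $D_n=0$ thus forces $g_2=\cdots=g_n=0$. Since Proposition \ref{prop.schur} and \eqref{eq.geometric} hold over any field, it suffices to exclude the primes dividing $\kappa$.

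\medskip\noindent
[\,ii)\,] Let $g$ be the power series defined by
\[
g=1-t^pg^{1-p},\qquad g(0)=1 .
\]
It converges near $0$ by the implicit function theorem. The equation determines its coefficients recursively and shows that they are integers, with $g_p=-1$. If $g(\tau)=y\tau$, then $1=\tau(y+y^{1-p})$. Hence the function in Lemma \ref{lem.faber} is $\Phi=y+y^{1-p}$, and
\[
q_k=\bigl[\,y^k(1+y^{-p})^k\,\bigl(1+(1-p)y^{-p}\bigr)\bigr]_+\equiv\bigl[\,y^k(1+y^{-p})^{k+1}\bigr]_+\pmod p .
\]
Now $(1+y^{-p})^{p^2}\equiv1+y^{-p^3}\pmod p$, and $2p\leq n<p^3$. Therefore, modulo $p$,
\[
q_{n-2}\equiv y^{p^2-1},\qquad q_{n-1}\equiv y^{p^2}(1+y^{-p}),\qquad q_n\equiv y^{p^2+1}(1+y^{-p})^2,
\]
and so $D_n\equiv0\pmod p$.

These three polynomials involve only $g_1,\ldots,g_n$. Truncate $g$ after degree $n$, map its coefficients to $\K$, and define $c_2,\ldots,c_{n+1}$ by \eqref{eq.g}. By Proposition \ref{prop.schur}, $T_n(x)$ is singular. Since $g_p\neq0$ in $\K$, \eqref{eq.geometric} shows that the first two columns are independent.

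Finally, by \eqref{eq.d}, both properties are preserved if $g_1$ is replaced by any element of $\K$. By \eqref{eq.g}, $c_k$ is a polynomial in $g_1$ with leading term $(-g_1)^{k-1}$. If $\K$ is infinite, we can thus choose $g_1$ so that no $c_k$ vanishes.
\end{pf}

\begin{ex}
For $p=2$ the construction gives $n=5$, $c_1=c_3=1$ and $c_2=c_4=c_5=c_6=0$. Over $\Z[x]$ we have
\[
\begin{bmatrix}
0&1&x&0&0\\ 1&0&1&x&0\\ 0&1&0&1&x\\ 0&0&1&0&1\\ 0&0&0&1&0
\end{bmatrix}
\begin{bmatrix}1\\x\\1\\0\\1\end{bmatrix}
=2\begin{bmatrix}x\\1\\x\\1\\0\end{bmatrix}.
\]
So this pencil is singular in characteristic $2$, although its first two columns are independent.
\end{ex}

\section{A corollary on prescribed determinants}\label{sec.corollary}

Theorem \ref{thm.main} describes the pencils whose determinant is zero. By homogeneity, this gives information about every other value of the determinant. We use the following standard consequence of the Cohen--Macaulay property of polynomial rings (see \cite{BH} and \cite[Section 3]{Sta79}). Give positive integer weights $\omega_1,\ldots,\omega_k$ to the variables of $\C[z_1,\ldots,z_k]$. Let $f_1,\ldots,f_k$ be weighted homogeneous polynomials of positive weights $\delta_1,\ldots,\delta_k$, whose only common zero is the origin. Then the $f_i$ are algebraically independent, and $\C[z_1,\ldots,z_k]$ is a free module over $\C[f_1,\ldots,f_k]$ of rank
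\begin{equation}\label{eq.bezout}
\frac{\delta_1\cdots\delta_k}{\omega_1\cdots\omega_k}.
\end{equation}
Hence every fibre of $(f_1,\ldots,f_k):\C^k\to\C^k$ has this number of points, counted with multiplicity, and the points of a generic fibre are simple.

\begin{corol}\label{cor.catalan}
Let $n\geq2$ and fix $c_1,c_2\in\C$ with $c_1\neq0$. For every $\chi\in\C[x]$ of degree at most $n-2$, the identity $\det T_n(x)=\chi(x)$ has exactly
\[
\frac1n\binom{2n-2}{n-1}
\]
solutions $(c_3,\ldots,c_{n+1})\in\C^{n-1}$, counted with multiplicity. For generic $\chi$ the solutions are distinct.
\end{corol}

\begin{pf}
The normalization $c_1=1$ amounts to invertible linear changes of the unknowns and of $\chi$. After it, $g_1=-c_2$ is fixed, and \eqref{eq.g} defines a polynomial automorphism $(c_3,\ldots,c_{n+1})\mapsto(g_2,\ldots,g_n)$ of $\C^{n-1}$. By \eqref{eq.det} and \eqref{eq.d}, the coefficients of $\det T_n(x)$ are obtained from $d_0,\ldots,d_{n-2}$ by a fixed invertible linear map. It is therefore enough to count the points in the fibres of $(d_0,\ldots,d_{n-2})$.

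By Theorem \ref{thm.main}, the only common zero of the $d_j$ is the origin. Their weights are $2n-2,\ldots,n$, and the weights of the variables are $2,\ldots,n$. So the number \eqref{eq.bezout} is
\[
\frac{n(n+1)\cdots(2n-2)}{2\cdot3\cdots n}=\frac{(2n-2)!}{(n-1)!\,n!}=\frac1n\binom{2n-2}{n-1},
\]
which proves the statement.
\end{pf}

In particular, any list of at most $n-2$ complex numbers is the list of finite eigenvalues, with algebraic multiplicities, of a regular pencil \eqref{eq.T} with the given $c_1$ and $c_2$.

\begin{ex}
For $n=3$, $c_1=1$ and $c_2=0$, we have $\det T_3(x)=c_4+c_3^2\,x$. A polynomial of degree one is attained at two distinct points, and a constant is attained at one double point. The zero polynomial is attained only at $c_3=c_4=0$, as Theorem \ref{thm.main} requires.
\end{ex}

\section{Conclusions}\label{sec.conclusions}

The Toeplitz pencil conjecture holds for every size. The fields over which Theorem \ref{thm.main} is valid for all sizes are exactly those of characteristic zero. Over $\C$, the theorem also implies that the determinant can be assigned arbitrarily among the polynomials of degree at most $n-2$, in a Catalan number of ways. We have not determined which primes are exceptional for a given size, and the stronger root conjecture of \cite{KG09} is not decided by our argument.

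\appendix

\section{Proofs of the background lemmas}\label{append}

\noindent\textbf{Proof of Lemma \ref{lem.q}}:
By \eqref{eq.q}, $q_0=1$ and $q_k=vq_{k-1}-\sum_{j=2}^kg_jq_{k-j}$ for $k\geq1$. Item i) follows by induction.

For item ii), homogeneity shows that $q_n$ has no term in $v^{n-1}$. Since $q_n=(v+g_1-y_0)^n$, this gives $y_0=g_1$ and $q_n=v^n$. Suppose that $j\in\{2,\ldots,n\}$ is the least index with $g_j\neq0$. In the expansion
\[
\frac1{g(t)-yt}=\sum_{l\geq0}\frac{\bigl(-g_jt^j-g_{j+1}t^{j+1}-\cdots\bigr)^l}{(1-vt)^{l+1}},
\]
only the term $-g_jt^j(1-vt)^{-2}$ contributes to the coefficient of $v^{n-j}t^n$. This coefficient is thus $-(n-j+1)g_j\neq0$, which contradicts $q_n=v^n$. \qed

\bigskip
\noindent\textbf{Proof of Lemma \ref{lem.faber}}:
Choose $\delta>0$ such that, on a neighbourhood of the disc $|t|\leq\delta$, the function $g$ is holomorphic and nonzero and $t/g(t)$ is injective. For large $|y|$, let $\tau(y)$ be the point of this disc where $t/g(t)=1/y$. It is the only zero of $g(t)-yt$ in the disc, it is simple, and it is a holomorphic function of $1/y$ with $\tau=y^{-1}+O(y^{-2})$. Hence $\Phi=y+O(1)$.

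Differentiating $g(\tau)=y\tau$ gives $(g'(\tau)-y)\tau'=\tau$. By the residue theorem,
\[
\frac1{2\pi i}\int_{|t|=\delta}\frac{dt}{t^{k+1}(g(t)-yt)}
=q_k(y)+\frac1{\tau^{k+1}(g'(\tau)-y)}
=q_k(y)+\frac{\tau'}{\tau^{k+2}}=q_k(y)-\Phi^k\Phi' .
\]
The integral is $O(y^{-1})$, so $q_k=[\Phi^k\Phi']_+$. The second formula follows because taking polynomial parts commutes with differentiation. \qed

\bigskip
\noindent\textbf{Proof of Lemma \ref{lem.area}}:
By Stokes' theorem, $\int_{\Omega_r}|f'|^2\dA=\frac1{2i}\int_{\partial\Omega_r}\overline f\,df$. Substituting $w=re^{i\theta}$ and integrating the Laurent series term by term gives item i). Item ii) is the change of variables formula for $z=a(y)$. This map has Jacobian $|a'|^2$, and it is an $m$-sheeted covering over the complement of its finitely many critical values. \qed

\begin{thebibliography}{99}

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay Rings}, revised edition, Cambridge University Press, 1998.

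\bibitem{BSSV} R. Bumby, E. D. Sontag, H. J. Sussmann and W. Vasconcelos, Remarks on the pole-shifting problem over rings, \emph{J. Pure Appl. Algebra} 20 (1981), 113--127.

\bibitem{Duren} P. L. Duren, \emph{Univalent Functions}, Springer, 1983.

\bibitem{HJ} R. A. Horn and C. R. Johnson, \emph{Matrix Analysis}, 2nd edition, Cambridge University Press, 2013.

\bibitem{Kob83} O. Kobayashi, Maximal surfaces in the 3-dimensional Minkowski space $L^3$, \emph{Tokyo J. Math.} 6 (1983), 297--309.

\bibitem{KG09} A. Kova\v{c}ec and M. C. Gouveia, The Hankel pencil conjecture, \emph{Linear Algebra Appl.} 431 (2009), 1509--1525.

\bibitem{Ros70} H. H. Rosenbrock, \emph{State-Space and Multivariable Theory}, Nelson, 1970.

\bibitem{Sch17} W. Schmale, Algebraic condition for the singularity of certain T\"oplitz pencils, arXiv:1706.07431, 2017.

\bibitem{SS03} W. Schmale and P. K. Sharma, Problem 30-3: Singularity of a Toeplitz matrix, \emph{IMAGE} 30 (2003).

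\bibitem{SS04} W. Schmale and P. K. Sharma, Cyclizable matrix pairs over $\C[x]$ and a conjecture on Toeplitz pencils, \emph{Linear Algebra Appl.} 389 (2004), 33--42.

\bibitem{Sta79} R. P. Stanley, Invariants of finite groups and their applications to combinatorics, \emph{Bull. Amer. Math. Soc. (N.S.)} 1 (1979), 475--511.

\end{thebibliography}

\end{document}
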